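\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal expansion of compact ancient solutions]{An optimal asymptotic expansion for compact ancient solutions to the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ancient $\kappa$-solutions to the Ricci flow on $S^n$, $n \geq 3$, which are not round. We show that such a solution has a complete asymptotic expansion as $t \to -\infty$. It is given by a single universal series, which is valid on the whole manifold, tips included. Truncating the series after $\log(-t)$ terms leaves an error $(-t)^{-1+o(1)}$, and the exponent $-1$ is optimal. As an application, we compute the next terms in the asymptotics of the profile, the diameter, and the curvature at the tips.
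\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Singularities of the three-dimensional Ricci flow are modeled on Perelman's ancient $\kappa$-solutions \cite{Perelman1}. These are the complete, non-flat, $\kappa$-noncollapsed flows with bounded nonnegative curvature which extend infinitely far into the past. In dimension $n \geq 4$ we follow \cite{BDNS}, and replace nonnegativity of the curvature by the requirement that the flow be uniformly PIC and weakly PIC2.

Besides the shrinking round spheres, there is a compact example due to Perelman \cite{Perelman2}. It is invariant under rotations and under a reflection, and at early times it consists of a long neck which is closed off by two copies of the Bryant soliton \cite{Bryant}. Building on Brendle's classification in the noncompact case \cite{Brendle}, Brendle, Daskalopoulos, and \v Se\v sum \cite{BDS} proved that there are no further examples on $S^3$. Together with Naff, they extended this to $S^n$ (see \cite{BDNS}, and \cite{Hebbar} for the role of the PIC condition).

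No formula for Perelman's solution is known, so its description rests on asymptotics. Let us write the metric as $dz \otimes dz + F(z,t)^2 \, g_{S^{n-1}}$, where $z \in [-d(t),d(t)]$ is the signed distance from the equator. Angenent, Brendle, Daskalopoulos, and \v Se\v sum \cite{ABDS} found the leading behavior for $n=3$, treating three regions separately. They showed that
\[F^2 = -2t - \frac{z^2+2t}{2\log(-t)} + o \Big ( \frac{-t}{\log(-t)} \Big ) \quad \text{and} \quad F^2 = -2t - \frac{z^2}{2\log(-t)} + o(-t)\]
in the cylindrical region $|z| \leq L\sqrt{-t}$ and in the intermediate region, respectively. They also showed that $d(t) = (2+o(1)) \sqrt{(-t)\log(-t)}$, and that each tip is modeled on a Bryant soliton with curvature $R_{\text{\rm tip}}(t) = (1+o(1)) \frac{\log(-t)}{-t}$. The case $n \geq 4$ is treated in \cite{BDNS}, and solutions with other symmetry groups in \cite{DDSZ}. For the corresponding problem in mean curvature flow, see \cite{Angenent}, \cite{ADS1}, \cite{CHH}.

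Higher order information is more recent. Without assuming any symmetry or sign of the curvature, Bamler and Lai \cite{Bamler-Lai} determine asymptotically cylindrical ancient flows to every order in $1/\log(-t)$, in a region of the form $|z| \leq L\sqrt{(-t)\log\log(-t)}$. Li \cite{Li} obtains expansions of every finite order when the backward limit is a compact shrinker. These results do not reach the intermediate region or the tips of Perelman's solution, and their errors are powers of $1/\log(-t)$.

In this paper, we find an expansion which holds on the entire manifold, and whose error is a power of $-t$ with the best possible exponent. The three regions are covered by one series, provided that the expansion parameter is allowed to depend on the point. For $-t$ large, we define functions $x$, $s$, $\rho$ on $S^n$ by
\begin{equation}
\label{def.s}
x = \frac{F^2}{2(n-2)}, \qquad s^{\frac{n-4}{2}} \, e^s = -t + sx, \qquad \rho = \frac{sx}{-t}.
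\end{equation}
The second equation has exactly one solution $s \geq n$, and this solution satisfies $s = \log(-t) + O(\log\log(-t))$.

\begin{theorem}
\label{main}
For each $n \geq 3$, there exist real analytic functions $U_0,U_1,\ldots$ on $[0,\infty)$, satisfying $\sup |U_k| \leq C(n,A) \, A^k \, k!$ for every $A>1$, with the following property. Let $(S^n,g(t))$ be an ancient $\kappa$-solution which is not a family of shrinking round spheres. After a parabolic rescaling by a uniquely determined factor, the following holds uniformly on $S^n$ as $t \to -\infty$:
\begin{itemize}
\item[(i)] For every positive integer $N$,
\[F_z^2 = \sum_{k<N} s^{-k} \, U_k(\rho) + O \big ( (\log(-t))^{-N} \big ).\]
\item[(ii)] For every $\delta>0$,
\[F_z^2 = \sum_{k \leq \log(-t)} s^{-k} \, U_k(\rho) + O \big ( (-t)^{-1+\delta} \big ).\]
\end{itemize}
Both error bounds persist if we apply any power of $\frac{-t}{\log(-t)} \, \frac{\partial}{\partial x}$. Moreover:
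\begin{itemize}
\item[(iii)] The exponent $-1$ is optimal. All time translates of $g(t)$ satisfy (i) and (ii), and the error in (ii) is $o((-t)^{-1})$ for at most one of them.
\end{itemize}
\end{theorem}

The function $U_0$ is the profile of the Bryant soliton, and the other coefficients are obtained from it recursively by quadratures. We do not decide whether the factor $(-t)^\delta$ can be replaced by a power of $\log(-t)$.

Since $F_z^2$, viewed as a function of $F$, determines the metric, all lengths and volumes are known to the same accuracy:

\begin{corollary}
\label{lipschitz}
Let $\tilde{u}(r,t)$ denote the sum in Theorem \ref{main}(ii), evaluated at $F=r$, and let $\tilde{r}(t)$ be its first zero. For every $\delta>0$, the manifold $(S^n,g(t))$ is $(1+O((-t)^{-1+\delta}))$-bi-Lipschitz to the double of the ball $\{r \leq \tilde{r}(t)\}$ with the metric $\tilde{u}^{-1} \, dr \otimes dr + r^2 \, g_{S^{n-1}}$.
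\end{corollary}

The first few terms of the series sharpen each part of the main theorem of \cite{ABDS}.

\begin{corollary}
\label{explicit}
Let $g(t)$ be scaled as in Theorem \ref{main}. Put $\ell = \log(-t)$ and $\ell_* = \ell + \frac{6-n}{2} \log \ell$.
\begin{itemize}
\item[(i)] The radius of the equator satisfies
\[F(0,t)^2 = 2(n-2)(-t) \, \Big ( 1 + \frac{1}{2\ell_*-1} + O \Big ( \frac{\log \ell}{\ell^3} \Big ) \Big ).\]
\item[(ii)] Fix $\omega_0<1$. If $\omega := |z| / (2\sqrt{(-t)\ell}) \leq \omega_0$, then
\[F(z,t)^2 = F(0,t)^2 - \frac{(n-2) \, z^2}{2 \, \big ( \ell_* + \Xi(\omega) + O(\ell^{-1} \log \ell) \big )},\]
where $\Xi(\omega) = \log(1-\omega^2) + \frac{n-1}{2} \, \frac{\operatorname{artanh} \omega}{\omega} - \frac{n-2}{2}$.
\item[(iii)] Let $s_0$ be the value of $s$ at $x=0$, and let $c_k = U_k'(0)/U_0'(0)$. For every $\delta>0$,
\begin{align*}
(-t) \, R_{\text{\rm tip}}(t) &= \sum_{k \leq \ell} c_k \, s_0^{1-k} + O((-t)^{-1+\delta}) \\
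&= \ell + \frac{4-n}{2} \log \ell + c_1 + O \Big ( \frac{\log \ell}{\ell} \Big ).
\end{align*}
The distance from the equator to each tip satisfies
\[d(t)^2 = 4(-t) \, \Big ( \ell + \frac{7-n}{4} \log \ell + O(1) \Big ).\]
\end{itemize}
\end{corollary}

Our proof takes the results of \cite{ABDS}, \cite{BDS}, \cite{BDNS} as its starting point. We work with the equation for $F_z^2$ as a function of the radius. This equation, and the first corrections to the Bryant soliton, were used to build barriers by Angenent, Caputo, and Knopf \cite{ACK}, by Angenent, Isenberg, and Knopf \cite{AIK}, and by Brendle \cite{Brendle}. Maximum principles for derivatives of the profile of an oval appear in \cite{ADS2} and \cite{CHH}. Here, a maximum principle for a second derivative takes the place of a spectral decomposition, and reduces the analysis to two ordinary differential inequalities at the equator. Uniformly valid expansions, and the truncation of a factorially growing series near its smallest term, are classical tools in singular perturbation theory (see \cite{Fruchard-Schafke}). The main difficulty is to show that the coefficients grow no faster than $A^k k!$ for \emph{every} $A>1$. It is this bound that produces the exponent $-1$.

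The paper is organized as follows. In Section \ref{basic}, we collect the known results and prove a second derivative estimate. In Section \ref{formal}, we construct the series, and in Section \ref{growth} we estimate its coefficients. In Section \ref{truncation}, we truncate the series to obtain an approximate solution. We compare it with the actual solution near the tips in Section \ref{tip}, and away from the tips in Section \ref{away}. Theorem \ref{main} and its corollaries are proved in Section \ref{proofs}. Appendix \ref{bryant} contains the facts we need about the Bryant soliton and its linearization.

\section{Basic properties of the profile}
\label{basic}

Throughout, $(S^n,g(t))$ is an ancient $\kappa$-solution which is not a family of shrinking round spheres. We write
\[m = n-2, \quad \alpha = \frac{n-4}{2}, \quad \gamma = \frac{5-n}{2}, \quad T = -t, \quad \ell = \log T, \quad \lambda = \frac{T}{\ell},\]
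and $x = F^2/(2m)$. All estimates are understood to hold for $T$ sufficiently large. We will use the following known facts.

\begin{theorem}[\cite{ABDS}, \cite{BDS} for $n=3$; \cite{BDNS} for $n \geq 4$]
\label{known}
The following statements hold:
\begin{itemize}
\item[(a)] Up to diffeomorphisms, scaling, and time translation, $g(t)$ is Perelman's solution. In particular, it is rotationally symmetric with positive sectional curvature, and $F$ is even and strictly concave in $z$.
\item[(b)] We have $\ell \, (T^{-1} x(\sqrt{T} \xi,t) - 1) \to -\frac{1}{4} (\xi^2-2)$ in $C_{\text{\rm loc}}^\infty$.
\item[(c)] We have $\lambda R_{\text{\rm tip}} \to 1$, and the flows rescaled around a tip converge smoothly to the Bryant soliton.
\item[(d)] Given $\eta>0$, there exists $L$ such that, for $T$ large, each point at distance at least $L\sqrt{\lambda}$ from both tips is the center of an $\eta$-neck.
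\end{itemize}
\end{theorem}

In the cited papers, $z$ is measured from a reference point at distance $o(\sqrt{T})$ from the equator. This does not affect (b).

Let $X(t)$ be the value of $x$ at the equator. We regard
\[v = \frac{2}{m} \, F_z^2, \qquad W = xv = x_z^2\]
as functions of $x \in [0,X(t)]$ and $t$. They are smooth up to both endpoints. Indeed, they are even functions of the distance from the tip and of the distance from the equator, and $x_{zz} \neq 0$ at both places. On each hemisphere, $g = W^{-1} dx \otimes dx + 2mx \, g_{S^{n-1}}$.

As a function of the radius $r$, the function $u = F_z^2$ satisfies
\[u_t = uu_{rr} - \frac{1}{2} u_r^2 + \frac{m-u}{r} \, u_r + \frac{2m}{r^2} \, u(1-u)\]
(see \cite{ACK}). In our variables, this reads
\begin{equation}
\label{pde}
W_t = W_x + Q(W), \qquad Q(W) := WW_{xx} - \frac{1}{2} W_x^2 - \frac{WW_x}{x} + \gamma \, \frac{W^2}{x^2}.
\end{equation}
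Differentiation gives
\begin{equation}
\label{Qx}
Q(W)_x = -\frac{W_x^2}{x} + W \Big ( W_{xxx} - \frac{W_{xx}}{x} + (1+2\gamma) \frac{W_x}{x^2} - 2\gamma \frac{W}{x^3} \Big )
\end{equation}
and
\begin{equation}
\label{Qxx}
\begin{aligned}
Q(W)_{xx} &= WW_{xxxx} + \Big ( W_x - \frac{W}{x} \Big ) W_{xxx} + \Big ( (2+2\gamma) \frac{W}{x^2} - 3 \frac{W_x}{x} \Big ) W_{xx} \\
&\quad + (2+2\gamma) \frac{W_x^2}{x^2} - (2+8\gamma) \frac{WW_x}{x^3} + 6\gamma \frac{W^2}{x^4}.
\end{aligned}
\end{equation}
Note that $W(X,t)=0$ and $W_x = 2x_{zz}$. Hence, \eqref{pde} and (b) imply
\begin{equation}
\label{equator}
X'(t) = -1 + \frac{1}{2} W_x(X,t), \qquad X = T+O(\lambda), \qquad W_x(X,t) = -\frac{1+o(1)}{\ell}.
\end{equation}
Let $\Phi(\rho)$ and $w(\rho) = \rho \Phi(\rho)$ denote the functions $v$ and $W$ of the Bryant soliton with scalar curvature $1$ at the tip. By (c),
\begin{equation}
\label{tip.limit}
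\lambda^{-1} \, W(\lambda \rho,t) \to w(\rho) \quad \text{in } C_{\text{\rm loc}}^\infty([0,\infty)).
\end{equation}
Finally, put $e = W/x + |W_x|$, so that $e \leq C(F_z^2+|FF_{zz}|)$. Given $\delta>0$, we have $e \leq \delta$ for $x \geq L\lambda$, provided that $L$ and $T$ are large. Indeed, $|FF_{zz}|$ is small there by (d), and $F_z^2$ is small by (c) and concavity.

\begin{lemma}
\label{crude}
For each $i$, there is a constant $C$ such that $|\partial_x^i W| \leq \ell^C \, T^{1-i}$ on $[0,X]$.
\end{lemma}

\textbf{Proof.}
For $x \leq \lambda$, this follows from \eqref{tip.limit}. Suppose next that $|z| \leq \sqrt{T}$. The even functions in (b), regarded as functions of $\xi^2$, converge smoothly to an affine function with nonzero slope. Hence $\xi^2$, and with it the even function $\ell^2 x_z^2/T$, is a function of $\ell(x/T-1)$ with uniformly bounded derivatives. This gives the claim in this region.

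By (c) and (d), the curvature is at most $C/\lambda$ everywhere. Shi's estimates, applied to the sectional curvature $-F_{zz}/F$, imply $|\partial_z^i x| \leq \ell^C \, T^{1-i/2}$. If $|z| \geq \sqrt{T}$ and $x \geq \lambda$, then (b) and concavity give $|F_z| \geq c/\ell$, hence $|x_z| \geq c\sqrt{\lambda}/\ell$. Since $\partial_x = x_z^{-1} \partial_z$, the assertion follows. \\

The operator
\[P := \partial_t - W \partial_x^2 - \Big ( 1+W_x-\frac{W}{x} \Big ) \partial_x\]
satisfies a maximum principle which requires no boundary condition at the equator.

\begin{lemma}
\label{max.principle}
Let $-t_1$ be large, and suppose that $e \leq \frac{1}{100}$ in the region $\{L\lambda \leq x \leq X, \, t \leq t_1\}$. Let $f$ be a smooth function on this region, and let $M(t) = \sup_x \lambda^{-2} x^3 |f|$. Suppose that $M(t) \leq \ell^C$. Moreover, suppose that, for some constant $\Lambda$, we have $\lambda^{-2} x^3 |f| \leq \Lambda$ for $x=L\lambda$, and
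\[|Pf| \leq \Big ( \Lambda + \frac{1}{8} M(t) \Big ) \, \lambda^2 x^{-4}.\]
Then $M(t) \leq 8\Lambda$ for all $t \leq t_1$.
\end{lemma}

\textbf{Proof.}
Given $\eta>0$, let $b = (8\Lambda+\eta T^{1/2}) \, \lambda^2 x^{-3}$. Since $x \leq 1.01 \, T$, we have
\[\frac{Pb}{b} \geq -\frac{5}{2T} + \frac{3-15e}{x} \geq \frac{1}{4x}.\]
By assumption, $|f|<b$ at all sufficiently early times, and also for $x=L\lambda$. Suppose that one of the functions $\phi = \pm f - b$ reaches zero for the first time at a point $(x,t)$. If $x<X$, then $P\phi \geq 0$ at this point. If $x=X$, then $W=0$, $\phi_x \geq 0$, and $\phi_t + X'\phi_x \geq 0$. By \eqref{equator}, we again obtain $P\phi \geq -\frac{3}{2} W_x \phi_x \geq 0$. In both cases, $|Pf| \geq \frac{1}{4} M(t) \lambda^2 x^{-4}$. This is impossible, because $M(t) = 8\Lambda+\eta T^{1/2} > 8\Lambda$. Sending $\eta \to 0$, the assertion follows. \\

\begin{proposition}
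\label{apriori}
For $\lambda \leq x \leq X$, we have
\[W \leq C\lambda, \qquad |W_x| \leq C\lambda x^{-1}, \qquad |W_{xx}| \leq C\lambda^2 x^{-3}.\]
Moreover, $W_x(X,t) = -\ell^{-1} + O(\ell^{-2} \log \ell)$ and $\frac{d}{d\ell} W_x(X,t) = (1+o(1)) \, \ell^{-2}$.
\end{proposition}

\textbf{Proof.}
Let $\delta$ be small, and choose $L$ so that $e \leq \delta$ for $x \geq L\lambda$. Let $f = W_{xx}$, and define $M(t)$ as above. Lemma \ref{crude} gives $M(t) \leq \ell^C$. Integrating twice from $x=X$ and using \eqref{equator}, we obtain
\begin{equation}
\label{e.bound}
e \leq 6\lambda x^{-1} + M(t) \, \lambda^2 x^{-2}.
\end{equation}
Since $e \leq \delta$, it follows that $e^2 \leq (144+2\delta M(t)) \, \lambda^2 x^{-2}$. By \eqref{Qxx},
\[|Pf| \leq C(n) \, (e x^{-1} |f| + e^2 x^{-2}) \leq C(n) \, (1+\delta M(t)) \, \lambda^2 x^{-4}.\]
If $\delta$ is small enough, Lemma \ref{max.principle} and \eqref{tip.limit} show that $M(t) \leq C$. Together with \eqref{e.bound} and \eqref{tip.limit}, this proves the first statement.

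By \eqref{Qx} and \eqref{equator}, the function $k = W_x(X,t)$ satisfies $\frac{dk}{dt} = \frac{1}{2} kW_{xx} - k^2/X$. Therefore, $\frac{dk}{d\ell} = k^2 \, (1+O(\ell^{-1}))$, and $-1/k = \ell + O(\log \ell)$. This completes the proof. \\

\section{Construction of a formal solution}
\label{formal}

Let $\theta = x\partial_x$. If $W=xv$, then $W_x+Q(W)-W_t = \mathcal{E}(v)$, where
\begin{equation}
\label{def.E}
\mathcal{E}(v) := v \, \theta^2 v - v \, \theta v - \frac{1}{2} (\theta v)^2 + \theta v + v - \frac{m}{2} v^2 + x \, \partial_T v.
\end{equation}
By inspection,
\begin{equation}
\label{vanishing}
\mathcal{E}(v) = O(x^2) \text{ at } x=0 \text{ for every smooth function } v \text{ with } v(0,t) = \tfrac{2}{m}.
\end{equation}
We now pass to the coordinates $(s,\rho)$ defined in \eqref{def.s}. We put
\[\eps = \frac{1}{s}, \qquad q = \frac{1}{1+\rho}, \qquad Z = \partial_s = -\eps^2 \partial_\eps, \qquad D = (1+\rho) \, \partial_\rho = -q \, \partial_q.\]
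Then $T = q s^\alpha e^s$ and $x = \eps \rho T$. With $\nu = 1+\alpha\eps$ and $\mu = \nu - \eps(1-q)$, the chain rule gives
\begin{equation}
\label{fields}
\theta = \frac{1-q}{\mu} \, (Z+\nu D), \qquad x\partial_T = \frac{\eps(1-q)}{\mu} \, \Big ( Z - (\nu-\eps) \, \frac{1-q}{q} \, D \Big ).
\end{equation}
These vector fields are analytic in $(\eps,q)$ near $\{0\} \times [0,1]$, and they vanish at the origin. In particular, $\mathcal{E}$ acts on formal power series in $(\eps,q)$. We write $O_N$ for terms of total degree at least $N$, and we let
\[p := \frac{q}{1-q} - \eps = \eps \, \frac{T-x}{x}.\]
The exponent $\alpha$ in \eqref{def.s} is dictated by the following lemma.

\begin{lemma}
\label{taylor}
There is a formal power series $\hat{v}$ in $(\eps,q)$ such that $\mathcal{E}(\hat{v})=0$ and $\hat{v} = p + \frac{1}{2} \eps^2 + \gamma p^2 + O_3$.
\end{lemma}

\textbf{Proof.}
We use $(\eps,p)$ as formal coordinates. Let $\Theta = \theta+x\partial_T$ and $v^\sharp = (\theta+1)v$. Then
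\begin{equation}
\label{five.terms}
\mathcal{E}(v) = (\Theta+1) v + v \, \theta v^\sharp - \frac{1}{2} (v^\sharp)^2 - vv^\sharp + \gamma v^2.
\end{equation}
By \eqref{fields}, $\theta s = 1+O_1$ and $\Theta s = 1-p+(1-\alpha)\eps+O_2$. Moreover,
\[\theta \eps = -\eps^2 \, \theta s, \quad \theta p = -p-\eps-\eps p \, \theta s, \quad \Theta \eps = -\eps^2 \, \Theta s, \quad \Theta p = -p-\eps p \, \Theta s.\]
For $v = p+\frac{1}{2}\eps^2+\gamma p^2$, we compute
\begin{align*}
(\Theta+1) v &= -\eps p + \tfrac{1}{2} \eps^2 - \gamma p^2 + (\alpha-1) \eps^2 p + (1-2\gamma) \eps p^2 - \eps^3 + O_4, \\
v^\sharp &= -\eps + \tfrac{1}{2} \eps^2 - (1+2\gamma) \eps p - \gamma p^2 + O_3, \\
\theta v^\sharp &= \eps^2 + ((1+2\gamma)\eps + 2\gamma p)(p+\eps) + O_3.
\end{align*}
Hence $\mathcal{E}(v) = O_3$. The five terms in \eqref{five.terms} contribute $\alpha-1$, $2+2\gamma$, $-1-2\gamma$, $-\frac{1}{2}$, and $\gamma$ to the coefficient of $\eps^2 p$. The sum of these numbers is $\alpha+\gamma-\frac{1}{2} = 0$.

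We proceed by induction on $N \geq 3$. Suppose that $\mathcal{E}(v) = O_N$, and that $\mathcal{E}(v)$ has no term $\eps^{N-1} p$. Adding $\eps^{N-i} p^i$ to $v$ changes $\mathcal{E}(v)$ by $(1-i) \, \eps^{N-i} p^i + O_{N+1}$. Using the monomials with $i \neq 1$, we can therefore arrange that $\mathcal{E}(v) = O_{N+1}$. Adding the remaining monomial $\eps^{N-1} p$ changes $v^\sharp$ by $-\eps^N + O_{N+1}$, and it changes $\mathcal{E}(v)$ by
\[(2-N) \, \eps^N p - \eps^{N+1} + 2\gamma \, \eps^{N-1} p^2 + O_{N+2}.\]
Since $N \neq 2$, a suitable multiple removes the term $\eps^N p$. This completes the induction. \\

We next pass from power series in $q$ to functions. Let $\Omega \subset \mathbb{C}$ be the open $\delta_0$-neighborhood of $[0,\infty)$ in the $\rho$-plane, where $\delta_0 \leq \frac{1}{10}$ is given by Lemma \ref{bryant.expansion}. Primes denote derivatives with respect to $\rho$. If $f$ is holomorphic on $\Omega$ and $f = \sum_{i<j} [f]_i \, q^i + O(q^j)$, we define
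\[|f|_j := \sup_\Omega \Big | q^{-j} \Big ( f - \sum_{i<j} [f]_i \, q^i \Big ) \Big |, \qquad \|f\|_J := \sum_{j=0}^J |f|_j.\]
For $J \geq 3$, we consider the Banach spaces
\begin{align*}
\mathcal{X}_J &= \{h: h(0)=0, \ \|h\|_J+\|Dh\|_J+\|(Dh)'\|_J < \infty\}, \\
\mathcal{Y}_J &= \{f: f(0)=f'(0)=0, \ \|f\|_J < \infty\}.
\end{align*}
For $\zeta \in \mathbb{C}$, let $\vartheta_\zeta = (1-q)(D+\zeta)$, and let $\vartheta = \vartheta_0 = \rho\partial_\rho$. We define
\begin{align*}
\mathcal{L}_\zeta h &:= \Phi \, \vartheta_\zeta^2 h + (1-\Phi-\vartheta\Phi) \, \vartheta_\zeta h + (1-m\Phi-\vartheta\Phi+\vartheta^2\Phi) \, h, \\
\tilde{\mathcal{L}}_\zeta h &:= \mathcal{L}_\zeta h + (1-\zeta) \, [h]_1 \, q(1-q)^2.
\end{align*}
The operator $\mathcal{L}_0$ is the linearization of the stationary equation at the Bryant soliton. The following result is proved in Appendix \ref{bryant}.

\begin{proposition}
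\label{isomorphism}
If $|\zeta|<1$ and $J \geq 3$, then $\tilde{\mathcal{L}}_\zeta: \mathcal{X}_J \to \mathcal{Y}_J$ is an isomorphism. Moreover, $\tilde{\mathcal{L}}_\zeta$ is invertible on formal power series in $q$.
\end{proposition}

\begin{proposition}
\label{series}
There exist functions $v_0=\Phi$ and $v_1,v_2,\ldots \in \bigcap_J \mathcal{X}_J$, real on the real axis, such that $\mathcal{E}(\sum_k \eps^k v_k) = 0$ as a formal series in $\eps$. Expanding each $v_k$ in powers of $q$ gives the series $\hat{v}$.
\end{proposition}

\textbf{Proof.}
Write $\hat{v} = \sum_k \eps^k \hat{v}_k(q)$. The stationary equation has only one formal solution of the form $q+O(q^2)$, since the coefficient of $q^j$ enters at order $j$ with the factor $1-j$. Hence $\hat{v}_0$ is the expansion of $\Phi$.

Suppose that $v_0,\ldots,v_{k-1}$ have been found. The equation at order $\eps^k$ is $\mathcal{L}_0 v_k = f_k$, where $-f_k$ is the coefficient of $\eps^k$ in $\mathcal{E}(\sum_{i<k} \eps^i v_i)$. By \eqref{fields} and \eqref{vanishing}, $f_k \in \mathcal{Y}_J$ for every $J$. Let $v_k$ be the solution of
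\[\tilde{\mathcal{L}}_0 v_k = f_k + [\hat{v}_k]_1 \, q(1-q)^2.\]
By uniqueness, it is real and independent of $J$. The series $\hat{v}_k$ solves the same equation formally, so it is the expansion of $v_k$. In particular, $[v_k]_1 = [\hat{v}_k]_1$, and therefore $\mathcal{L}_0 v_k = f_k$. \\

The functions in Theorem \ref{main} are $U_k := \frac{m}{2} \, v_k$.

\section{Growth of the coefficients}
\label{growth}

The goal of this section is to prove the following estimate.

\begin{proposition}
\label{gevrey}
For every $A>1$, we have $\sup_\Omega |v_k| \leq C(n,A) \, A^k \, k!$.
\end{proposition}

In this section, $v$ denotes the formal series $\sum_k \eps^k v_k$, and $f_k$ denotes the coefficient of $\eps^k$ in a series $f$. Thus, $(Zf)_k = -(k-1) f_{k-1}$. We put
\[Y = Dv, \qquad V = Y+Y'.\]
Note that $D^2 v = Y'/q$. Moreover, $v = q-\eps+O_2$ and $Y = -q+O_2$. The series $Y$ is divisible by $q$, and $Y'$ is divisible by $q^2$.

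By \eqref{def.E} and \eqref{fields},
\begin{equation}
\label{polynomial.form}
\mu^3 \, \mathcal{E}(v) = \pi_1 v + \pi_2 Zv + \pi_3 Y - \pi_4 \, \frac{\eps Y}{q} + \pi_5 \, \frac{vY'}{q} + \sum_{f,g} \pi_{fg} \, fg.
\end{equation}
Here, $f$ and $g$ range over $\{v,Y,Zv,Z^2v,ZY\}$, all coefficients are polynomials in $(\eps,q)$, and $\pi_1,\ldots,\pi_5$ have constant term $1$. We call a series \textit{admissible} if it is a linear combination of
\begin{equation}
\label{list}
1, \ v, \ Y, \ Y', \ Zv, \ Z^2 v, \ ZY
\end{equation}
with polynomial coefficients. We substitute $\pi_5 v = q-\eps+O_2$ into \eqref{polynomial.form}, and we write $Y = (Y+q)-q$ in the term $(\pi_4-1) \, \eps Y/q$. This gives
\begin{equation}
\label{model}
V = \frac{\eps}{q} \, V - (1+Z) \, v + \mathcal{R}.
\end{equation}
The remainder $\mathcal{R}$ is a finite sum of terms of two types, with $f$ and $g$ admissible:
\begin{itemize}
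\item products $fg$, where $f=O_1$ and $g=O_1$;
\item quotients $fg/q$, where $f=O_2$, $g=O_2$, and $g$ is divisible by $q$.
\end{itemize}

We record some properties of the seminorms $|\cdot|_j$. Clearly, $|[f]_j| \leq |f|_j$ and $|qf|_{j+1} = |f|_j$. Expanding first $f$ and then $g$, we obtain
\begin{equation}
\label{product}
|fg|_j \leq \sum_{j_1+j_2=j} |f|_{j_1} \, |g|_{j_2}.
\end{equation}
If $f = O(q^{i_1})$, $g = O(q^{i_2})$, and $j \geq i_1+i_2$, then we may factor out these powers of $q$, and restrict the sum to $j_1 \geq i_1$ and $j_2 \geq i_2$.

\begin{lemma}
\label{two.estimates}
Let $j \geq 2$ and $B>1$. Put $\Gamma = B^2/(B-1)^2$ and $y_{k,j} = |Y_k|_j + \Gamma \, |[Y_k]_j|$. Then
\[|v_k|_j \leq \frac{2}{j} \, |Y_k|_j, \qquad y_{k,j} \leq Bj \, y_{k,j-1} + B\Gamma \, |V_k|_j.\]
\end{lemma}

\textbf{Proof.}
We drop the index $k$. The first estimate follows by integrating $v' = qY$ along horizontal rays, on which $\int_\rho^\infty |q|^{j+1} \leq \frac{2}{j} \, |q(\rho)|^j$.

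Let $R_j = q^{-j} (Y-\sum_{i<j} [Y]_i q^i)$. Since $q' = -q^2$, we have
\[R_j' + (1-jq) R_j = q^{-j} \Big ( V-\sum_{i<j} [V]_i \, q^i \Big ) + (j-1) \, [Y]_{j-1}\]
and $[Y]_j = [V]_j + (j-1) [Y]_{j-1}$. In the region $|1+\rho| \leq Bj$, we use the identity $R_j = (1+\rho)(R_{j-1}-[Y]_{j-1})$. Outside this region, we have $\operatorname{Re}(1-jq) \geq 1-B^{-1}$, and we integrate the differential equation to the right along horizontal lines. This gives
\begin{align*}
|Y|_j &\leq Bj \, |Y|_{j-1} + \frac{B^2}{B-1} \, \big ( |V|_j + j \, |[Y]_{j-1}| \big ), \\
|[Y]_j| &\leq |V|_j + j \, |[Y]_{j-1}|.
\end{align*}
Since $\frac{B^2}{B-1} + \Gamma = B\Gamma$, the assertion follows. \\

We now fix $A>1$. Let $B=\sqrt{A}$ and $C_A = B\Gamma/(1-B^{-1})$, and fix an integer $J \geq 3$ such that $8C_A/J \leq 1-A^{-1}$. Let $K \geq J$ be a large integer, to be chosen later. We define the \textit{level} of a pair $(k,j)$ by
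\[N(k,j) = k + \max\{j-J,0\}.\]
We introduce the weights
\[G_0=G_1=G_2=1, \qquad G_N = A(K+N) \, G_{N-1} \quad (N \geq 3),\]
and we put $\langle f \rangle_{k,j} = A^{-k} \, G_{N(k,j)}^{-1} \, |f_k|_j$. Given $M \geq 2$, we divide the pairs with $3 \leq N(k,j) \leq M$ into the set $I_0$ where $j \leq J$, and the set $I_1$ where $j>J$. Finally, we define
\[\Sigma_i(f) = \sum_{(k,j) \in I_i} \langle f \rangle_{k,j}, \qquad \Sigma = \sum_{f \in \{v,Y,Y'\}} (\Sigma_0(f)+\Sigma_1(f)).\]
We will show by induction on $M$ that $\Sigma \leq 1$ if $K$ is large. For $M=2$, the sums are empty. We now assume that $M \geq 3$, and that the claim holds for $M-1$. In the rest of this section, $C$ may depend on $n$ and $A$, but not on $K$ or $M$.

The level is superadditive, and $G_{N_1} G_{N_2} \leq G_{N_1+N_2}$. By \eqref{product}, the seminorm $\sum_{N(k,j) \leq M-1} \langle \cdot \rangle_{k,j}$ is submultiplicative. It is not increased by $Z$. Since there are only finitely many pairs of level at most $2$, the induction hypothesis implies
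\begin{equation}
\label{hypothesis}
\sum_{N(k,j) \leq M-1} \langle f \rangle_{k,j} \leq C
\end{equation}
for each of the finitely many admissible series that we encounter.

Let $(k,j) \in I_0 \cup I_1$ have level $N$. Consider a product $|f_{k_1}|_{j_1} |g_{k_2}|_{j_2}$, where $f$ and $g$ are admissible and $|k-k_1-k_2|+|j-j_1-j_2| \leq C$. We say that it is \textit{of lower order} for $(k,j)$ if the levels $N_i = N(k_i,j_i)$ satisfy
\[N_1 \leq N-1, \qquad N_2 \leq N-1, \qquad N_1+N_2 \leq N+1.\]
In this case, $G_{N_1} G_{N_2} \leq G_{N-1} \leq G_N/K$. This is clear if $\min\{N_1,N_2\} \leq 2$, and otherwise it follows from $G_{N_1} G_{N_2} \leq G_{N_1+N_2-2}$. In view of \eqref{hypothesis}, the sum of all products of lower order, weighted with $A^{-k} G_N^{-1}$ and taken over $I_0 \cup I_1$, is at most $C/K$.

\begin{lemma}
\label{high}
We have $\Sigma_1(v)+\Sigma_1(Y)+\Sigma_1(Y') \leq C/K$.
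\end{lemma}

\textbf{Proof.}
Let $(k,j) \in I_1$ have level $N$. We estimate $|\mathcal{R}_k|_j$ by the restricted form of \eqref{product}. For a term $fg$, we obtain products with $k_1+k_2=k$, $j_1+j_2=j$, and $k_i+j_i \geq 1$. For a term $fg/q$, we obtain products with $k_1+k_2=k$, $j_1+j_2=j+1$, and $k_i+j_i \geq 2$. In both cases, $k_i+j_i-J \leq N-1$ and $k_i \leq k \leq N-1$, so that $N_i \leq N-1$. Moreover, $N_1+N_2 \leq N+1$. Thus, all these products are of lower order, and $\Sigma_1(\mathcal{R}) \leq C/K$.

The pairs $(k,j)$ and $(k-1,j+1)$ have the same level. This implies $\Sigma_1(\eps V/q) \leq A^{-1} \, \Sigma_1(V)$. Furthermore, $\Sigma_1(Zv) \leq \Sigma_1(v) + C/K$, where the last term accounts for the pairs of level $3$. Using \eqref{model} and Lemma \ref{two.estimates}, we conclude that
\[(1-A^{-1}) \, \Sigma_1(V) \leq 2 \, \Sigma_1(v) + \frac{C}{K} \leq \frac{4}{J} \, \Sigma_1(Y) + \frac{C}{K}.\]

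We next sum the second estimate in Lemma \ref{two.estimates} over $I_1$, with the weights $A^{-k} G_N^{-1}$. The pair $(k,j-1)$ has level $N-1$. Since $j \leq K+N$, we have $Bj \, G_{N-1}/G_N \leq B/A = B^{-1}$. If $(k,j-1) \notin I_1$, then $j \leq J+3$, so these terms contribute at most $C/K$ by \eqref{hypothesis}. Consequently, $\Sigma_1(Y) \leq C_A \, \Sigma_1(V) + C/K$.

By our choice of $J$, it follows that $\Sigma_1(V) \leq C/K$. Hence the same bound holds for $Y$, for $v$, and for $Y'=V-Y$. \\

For the pairs in $I_0$, the variable coefficients of the equation can no longer be treated as errors. Let $h = \sum_{k \geq 3} \eps^k v_k$, and let $\varphi = \mathcal{L}_Z h$, where $\mathcal{L}_Z$ is obtained by substituting $Z$ for $\zeta$ in $\mathcal{L}_\zeta$. We abbreviate $\omega_k = A^{-k} G_k^{-1}$. Then
\begin{equation}
\label{omega}
k \, \omega_k \leq A^{-2} \, \omega_{k-1}, \qquad \omega_k \leq K^{-1} \qquad (k \geq 3).
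\end{equation}

\begin{lemma}
\label{source}
We have
\[\sum_{k=3}^M \omega_k \, \|\varphi_k\|_J \leq \frac{C}{K}, \qquad \sum_{k=3}^M \omega_k \, \big ( |\varphi_{k+1}|_0 + |\varphi_{k+1}|_1 \big ) \leq C\Sigma + \frac{C}{K}.\]
\end{lemma}

\textbf{Proof.}
Let us set $\eps=0$ in the coefficients of \eqref{polynomial.form}, while keeping $Z$. We obtain the stationary part of \eqref{def.E}, with $\theta$ replaced by $(1-q)(D+Z)$. This expression vanishes at $\Phi$, and its linearization at $\Phi$ is $\mathcal{L}_Z$. Therefore, $\mathcal{L}_Z(v-\Phi)$ is a sum of terms which either carry a factor $\eps$ or are quadratic in $v-\Phi$.

It follows that $\varphi_k$ is a fixed linear combination of sums
\[q^{b} \sum_{\substack{k_1+k_2=k-a \\ k_1,k_2 \leq k-1}} f_{k_1} \, g_{k_2}.\]
Here, $a \geq 0$, $b \geq -1$, and $f,g$ are taken from \eqref{list}. If $b=-1$, then $f \in \{1,v\}$ and $g \in \{Y,Y'\}$. For $k \leq 4$, there is also a fixed function coming from $\mathcal{L}_Z(\eps v_1+\eps^2 v_2)$, which contributes at most $C/K$.

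We now estimate $|\varphi_k|_j$ for $j \leq J$ by \eqref{product}. If $b \geq 0$, then $j_1,j_2 \leq J$, and all products are of lower order. If $b=-1$, then $j_1+j_2 \leq J+1$. Such a product is of lower order unless one factor has the index $(k-1,J+1) \in I_1$. In that case, the other factor has the index $(0,0)$ or $(1,0)$, and is bounded. Thus, the first estimate follows from Lemma \ref{high}.

The quantity $|\varphi_{k+1}|_0+|\varphi_{k+1}|_1$ is bounded by products with $j_1,j_2 \leq 2$, $k_1,k_2 \leq k$, and $k_1+k_2 \leq k+1$. These are of lower order for $(k,0)$ unless $k_1=k$ or $k_2=k$, in which case the other factor is bounded. Since $\Sigma_0(f) \leq \Sigma+C/K$ for each $f$ in \eqref{list}, the second estimate follows. \\

\begin{lemma}
\label{resonance}
For every positive integer $k_0$, we have
\[\sum_{k=3}^M \omega_k \, |[v_k]_1| \leq \frac{C}{k_0} \, \Sigma + \frac{C(k_0)}{K}.\]
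\end{lemma}

\textbf{Proof.}
Let $a_k = [h_k]_0$ and $b_k = [h_k]_1$. Recall that $\mathcal{L}_\zeta$ is quadratic in $\zeta$, and that $\mathcal{L}_\zeta q^j = (1-j+\zeta) q^j + O(q^{j+1})$. Hence
\begin{align*}
|a_{k+1} - ka_k| &\leq |\varphi_{k+1}|_0, \\
k \, |b_k| &\leq |\varphi_{k+1}|_1 + C \, \big ( |a_{k+1}| + k \, |a_k| + k(k-1) \, |a_{k-1}| \big ).
\end{align*}
Note that $a_2=0$, and that $a_3$ is a fixed number. By \eqref{omega} and Lemma \ref{source}, the first inequality gives $\sum_{k=3}^M \omega_k |a_{k+1}| \leq C\Sigma+C/K$. The second one then gives $\sum_{k=3}^M k \, \omega_k |b_k| \leq C\Sigma+C/K$. This takes care of the terms with $k \geq k_0$. The remaining terms contribute at most $C(k_0)/K$. \\

\textbf{Proof of Proposition \ref{gevrey}.}
By Proposition \ref{isomorphism}, the operator $\tilde{\mathcal{L}}_\zeta^{-1}: \mathcal{Y}_J \to \mathcal{X}_J$ depends holomorphically on $\zeta$ in the unit disk. Thus, $\tilde{\mathcal{L}}_\zeta^{-1} = \sum_l \zeta^l \mathcal{T}_l$, where $\sum_l A^{-2l} \|\mathcal{T}_l\| \leq C$. The operator $Z$ commutes with each $\mathcal{T}_l$ and raises the order in $\eps$. We may therefore substitute $Z$ for $\zeta$, and we obtain
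\[h = \sum_l \mathcal{T}_l \, Z^l \Big ( \varphi + q(1-q)^2 \, (1-Z) \sum_{k \geq 3} [v_k]_1 \, \eps^k \Big ).\]
By \eqref{omega}, $Z$ has norm at most $A^{-2}$ on series divisible by $\eps^3$, with respect to $\sum_{k=3}^M \omega_k \|f_k\|_J$. Using Lemmas \ref{source} and \ref{resonance}, we conclude that
\[\Sigma_0(v)+\Sigma_0(Y)+\Sigma_0(Y') \leq \frac{C}{k_0} \, \Sigma + \frac{C(k_0)}{K}.\]
By Lemma \ref{high}, the same bound holds for $\Sigma$. We first choose $k_0 \geq 2C$, and then $K \geq 2C(k_0)$. These choices do not depend on $M$, and they give $\Sigma \leq 1$. This completes the induction.

In particular, $|v_k|_0 \leq A^k G_k \leq A^{2k} (K+k)! \leq C(n,A) \, A^{3k} \, k!$ for $k \geq 3$. Since $A>1$ is arbitrary, the assertion follows. \\

\section{Truncation of the series}
\label{truncation}

From now on, we fix numbers $0<a<a'<A^{-1}<1$. Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $0 \leq x \leq 2T$, we define
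\[\bar{v} = \sum_k \chi(A^{-1}\ell-k) \, \eps^k \, v_k(\rho), \qquad \bar{W} = x\bar{v}, \qquad E = \mathcal{E}(\bar{v}).\]
In this region, $s = \ell+O(\log \ell)$ and $\rho \leq 3\ell$. In particular, $\eps \leq Cq$, and $q$ is comparable to $\lambda/(x+\lambda)$.

\begin{proposition}
\label{approximate}
For all $i$, $j$, and $N$, the following holds:
\begin{itemize}
\item[(i)] $(T\partial_x)^i (T\partial_t)^j E = O(T^{-a'})$, and $|E| \leq C \, (x/T)^2 \, T^{-a'}$.
\item[(ii)] $(\lambda\partial_x)^i \big ( \bar{v} - \sum_{k<N} \eps^k v_k \big ) = O(\ell^{-N})$.
\item[(iii)] $(T\partial_x)^i \big ( \bar{v} - \sum_{k \leq \ell} \eps^k v_k \big ) = O(T^{\log A-a'})$.
\item[(iv)] $\theta^i \big ( \bar{v} - p - \frac{1}{2}\eps^2 - \gamma p^2 \big ) = O(q^3)$ for $x \geq \lambda$.
\end{itemize}
\end{proposition}

\textbf{Proof.}
Let $\tau_k = A^k k! \, \ell^{-k}$. For $k \leq \ell$, we have $\eps^k \leq \ell^{C-k}$. By Proposition \ref{gevrey} and the Cauchy estimates, the term $\eps^k v_k$ is $O(\ell^C \tau_k)$, where $C$ does not depend on $k$. The same is true after applying a fixed number of the operators $Z$, $D$, $q^{-1}$, $T\partial_x$, $T\partial_t$. The sequence $\tau_k$ is decreasing for $k \leq \ell/A$, and $\tau_{k_1} \tau_{k_2} \leq \tau_{k_1+k_2}$. By Stirling's formula, $\tau_k \leq \ell^C \, T^{-1/A}$ if $|k-\ell/A| \leq C$.

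Fix a time, and let $k_* = \lfloor \ell/A \rfloor - 2$. Near this time, $\bar{v}$ differs from $v_* = \sum_{k \leq k_*} \eps^k v_k$ by at most three terms. These are $O(\ell^C T^{-1/A})$ together with their derivatives. By \eqref{polynomial.form}, $\mu^3 \mathcal{E}(v_*)$ is a polynomial in $\eps$, and it has no terms of degree at most $k_*$. Hence it is a sum of $O(\ell^2)$ terms of size $\ell^C \tau_{k_1} \tau_{k_2}$, where $k_1,k_2 \leq k_*$ and $k_1+k_2 \geq k_*-C$. Decreasing $k_1$ and $k_2$ until their sum equals $k_*-C$, we see that $\tau_{k_1} \tau_{k_2} \leq \ell^C T^{-1/A}$. This proves the first statement in (i). The second one follows from it and \eqref{vanishing}.

To prove (ii), note that the terms of $\bar{v}$ with $k \geq N'$ contribute $O(\ell^{C-N'})$. We choose $N' \geq N+C$. Each term with $N \leq k < N'$ contributes $O(\ell^{-N})$, because $\lambda\partial_x = \frac{s}{\ell\mu} (qZ+\nu\partial_\rho)$. Statement (iii) follows from the inequality $\tau_k \leq A^\ell \, \tau_{k_*}$ for $k_* \leq k \leq \ell$.

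Finally, by (ii) it suffices to prove (iv) for a partial sum of high order. Such a sum is smooth in $(\eps,q)$ up to the origin, and its Taylor expansion there is given by Lemma \ref{taylor}. Since the vector field $\theta$ vanishes at the origin, the assertion follows. \\

By (ii), the function $\bar{W}$ satisfies \eqref{tip.limit}. Statement (iv) implies
\begin{equation}
\label{Wbar.1}
|\partial_x^i \bar{W}| \leq C\lambda x^{-i} \qquad (\lambda \leq x \leq 2T).
\end{equation}
Since $\bar{W}_x = \bar{v}^\sharp$, the formulas in the proof of Lemma \ref{taylor} give, for $T/2 \leq x \leq 2T$,
\begin{equation}
\label{Wbar.2}
\bar{W} = \frac{T-x}{\ell} + O \Big ( \frac{T\log \ell}{\ell^2} \Big ), \quad \bar{W}_x = -\frac{1}{\ell} + O \Big ( \frac{\log \ell}{\ell^2} \Big ), \quad \bar{W}_{xx} = O \Big ( \frac{1}{T\ell^2} \Big ).
\end{equation}

\section{Analysis of the error in the tip region}
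\label{tip}

We return to the ancient solution. Let $h = W-\bar{W}$ on $[0,X]$. Then $|h| \leq C\lambda$, and $h=h_x=0$ at $x=0$. By \eqref{pde},
\begin{equation}
\label{difference}
\mathcal{P}h := h_t - Wh_{xx} - (1+B_1) \, h_x - B_0 \, h = E,
\end{equation}
where
\[B_1 = -\frac{W_x+\bar{W}_x}{2} - \frac{W}{x}, \qquad B_0 = \bar{W}_{xx} - \frac{\bar{W}_x}{x} + \gamma \, \frac{W+\bar{W}}{x^2}.\]
Proposition \ref{apriori} and \eqref{Wbar.1} give $|B_1| \leq C\lambda x^{-1}$ and $|B_0| \leq C\lambda x^{-2}$ for $x \geq \lambda$. Near the tip, we use the identity
\begin{equation}
\label{conjugated}
\begin{aligned}
x^{-2} \, \mathcal{P}(x^2 f) &= f_t - Wf_{xx} - \Big ( 1+B_1+\frac{4W}{x} \Big ) f_x \\
&\quad - \Big ( \frac{2W}{x^2} + \frac{2(1+B_1)}{x} + B_0 \Big ) f.
\end{aligned}
\end{equation}
Both $W$ and $\bar{W}$ equal $\frac{2}{m} x+O(x^2)$. Hence, the first bracket equals $1+\frac{4}{m}$ at $x=0$. The residue of the second bracket is $2-\frac{2}{m}(3-2\gamma) = 0$. Thus, the operator \eqref{conjugated} has smooth coefficients up to $x=0$. After rescaling by $\lambda$, they converge locally uniformly to the coefficients for $W=\bar{W}=w$.

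\begin{lemma}
\label{barrier}
There exist a constant $c>0$ and a function $b$ on $\{0 \leq x \leq T/2\}$ such that $b/x^2$ is smooth, $b$ is comparable to $\lambda \min\{1,x^2/\lambda^2\}$, and $\mathcal{P}b \geq c \, b/T$.
\end{lemma}

\textbf{Proof.}
Let $\psi$ be the function in Lemma \ref{supersolution}. We write $\varrho = x/\lambda$, and define
\[b = \psi(\varrho) \, b_0, \qquad b_0 = \ell^{-1} \Big ( T-\frac{3}{2} x \Big ) \in \Big [ \frac{\lambda}{4},\lambda \Big ].\]
For $x \leq T/2$, we have $(\partial_t-\partial_x) b_0 \geq \frac{1}{2\ell}$ and $(\partial_t-\partial_x) \varrho \leq -\frac{1}{2\lambda}$. If $\varrho$ is large, then $\psi'<0$, and we obtain
\begin{align*}
(\partial_t-\partial_x) b &\geq \frac{\psi}{2\ell} + \frac{|\psi'|}{8}, \\
|Wb_{xx} + B_1 b_x + B_0 b| &\leq C \, \Big ( |\psi''| + \frac{|\psi'|}{\ell} + \frac{|\psi'|+\ell^{-1}}{\varrho} + \frac{1}{\varrho^2} \Big ).
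\end{align*}
Recall that $|\psi'| = (1+o(1)) \varrho^{-3/2}$ and $\psi'' = o(\varrho^{-3/2})$. Hence, there is a constant $L$ such that $\mathcal{P}b \geq \frac{\psi}{4\ell} \geq \frac{b}{4T}$ for $\varrho \geq L$.

For $\varrho \leq L$, it follows from \eqref{conjugated} that $\lambda \, \mathcal{P}b/b$ converges uniformly to $-\mathcal{L}_0(\psi/\rho)/\psi$. This limit has a positive lower bound on $[0,L]$. This completes the proof. \\

\begin{proposition}
\label{tip.estimate}
If $-t_1$ is large, then
\[\sup_{t \leq t_1} \, \sup_{x \leq T/2} \frac{|h|}{\lambda} \leq C \, \sup_{t \leq t_1} \Big ( \frac{|h(T/2,t)|}{\lambda} + \ell \, T^{-a'} \Big ).\]
\end{proposition}

\textbf{Proof.}
The function $f = h/b$ is smooth up to $x=0$. It is bounded, since $|h| \leq C\lambda$ and both $W$ and $\bar{W}$ satisfy \eqref{tip.limit}. It solves an equation of the form
\[f_t - Wf_{xx} - \tilde{B} f_x + \frac{\mathcal{P}b}{b} \, f = \frac{E}{b},\]
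where $\tilde{B} = 1+\frac{4}{m}$ at $x=0$. Proposition \ref{approximate}(i) gives $T|E|/b \leq C\ell \, T^{-a'}$.

Let $\Lambda$ be the larger of $\sup_{t \leq t_1} |f(T/2,t)|$ and $c^{-1} \sup_{t \leq t_1} \sup_x T|E|/b$. Given $\eta>0$, suppose that $\pm f$ reaches the value $\Lambda+\eta T^{c/2}$ for a first time. This happens at a point with $0 \leq x < T/2$. Replacing $(f,E)$ by $(-f,-E)$ if necessary, we may assume that the sign is positive. At this point, $-Wf_{xx}-\tilde{B}f_x \geq 0$; this is true also for $x=0$. Consequently,
\[\frac{TE}{b} \geq -\frac{c}{2} \, \eta T^{c/2} + c \, (\Lambda+\eta T^{c/2}) > c\Lambda,\]
which is a contradiction. Sending $\eta \to 0$, we obtain $|f| \leq \Lambda$. From this, the assertion follows. \\

\section{Analysis of the error away from the tips}
\label{away}

We define
\[H(t) = T^{-a} + \sup_{t' \leq t} \, \sup_x \frac{|h(x,t')|}{\lambda(t')}, \qquad h_0(t) = h(X,t), \qquad h_1(t) = h_x(X,t).\]
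We first show that, for $x \geq T/2$, the error is affine in $x$ to leading order.

\begin{proposition}
\label{affine}
For $T/2 \leq x \leq X$, we have $|h_{xx}| \leq CH \, T^{-1} \ell^{-2}$ and $|h_x| \leq CH\ell^{-1}$. In particular, $|h| \leq |h_0| + T|h_1| + CH\lambda\ell^{-1}$ in this region.
\end{proposition}

\textbf{Proof.}
Fix $t_1$, and let $H_1 = H(t_1)$. We apply Lemma \ref{max.principle} to $f = h_{xx}$. The corresponding function $M(t)$ is at most $\ell^C$. By the mean value theorem, there is a point in $[T/2,X]$ where $|h_x| \leq CH_1 \lambda/T$. Hence,
\[|h_x| \leq CH_1 \, \lambda x^{-1} + CM(t) \, \lambda^2 x^{-2}\]
for $x \geq L\lambda$ and $t \leq t_1$. We now subtract the identities \eqref{Qxx} for $W$ and $\bar{W}$. Apart from the terms contained in $Pf$, third and fourth derivatives fall only on $\bar{W}$. Using Proposition \ref{apriori} and \eqref{Wbar.1}, we obtain
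\[|Pf| \leq C\lambda \, \Big ( \frac{|h|}{x^4} + \frac{|h_x|}{x^3} + \frac{|f|}{x^2} \Big ) + |E_{xx}| \leq C \, \Big ( H_1 + \frac{M(t)}{L} \Big ) \, \lambda^2 x^{-4},\]
where $C$ does not depend on $L$. We fix $L \geq 8C$ such that $e \leq \frac{1}{100}$ for $x \geq L\lambda$.

After rescaling by $\lambda$, the equation \eqref{difference} is uniformly parabolic on $[\frac{1}{2} L\lambda,2L\lambda] \times [t-\lambda,t]$, with uniformly smooth coefficients. Interior estimates and Proposition \ref{approximate}(i) give $|f| \leq CH_1/\lambda$ for $x=L\lambda$. Lemma \ref{max.principle} now implies $M(t_1) \leq CH_1$. From this, the assertion follows. \\

\begin{lemma}
\label{odes}
We have
\[\Big | \frac{dh_0}{dt} \Big | \leq \frac{CH}{\ell^2}, \qquad \Big | \frac{d}{d\ell} (\ell^2 h_1) \Big | \leq CH \, \frac{\log \ell}{\ell}.\]
\end{lemma}

\textbf{Proof.}
At $x=X$, we have $W=0$ and $\bar{W} = -h_0$. By \eqref{equator} and \eqref{difference},
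\[\frac{dh_0}{dt} = \Big ( \frac{1}{2} W_x + B_1 \Big ) h_1 + B_0 h_0 + E.\]
Since $|h_0| \leq H\lambda$ and $|h_1| \leq CH/\ell$, this gives the first estimate. Similarly, \eqref{Qx} and \eqref{Wbar.1} give
\[\frac{dh_1}{dt} = \frac{1}{2} W_x h_{xx} - \frac{W_x+\bar{W}_x}{X} \, h_1 + O(\lambda T^{-3}) \, h_0 + E_x.\]
We multiply by $-T$, and use Proposition \ref{apriori}, Proposition \ref{affine}, and \eqref{Wbar.2}. This yields
\[\frac{dh_1}{d\ell} = -\Big ( \frac{2}{\ell} + O \Big ( \frac{\log \ell}{\ell^2} \Big ) \Big ) \, h_1 + O \Big ( \frac{H}{\ell^3} \Big ),\]
and the second estimate follows. \\

\begin{lemma}
\label{scaling}
The limit $\sigma := \lim_{t \to -\infty} \ell^2 h_1$ exists, and it does not depend on $a$, $a'$, $A$. It is unchanged by translations in time. Replacing $g(t)$ by $\Lambda^{-1} g(\Lambda t)$ changes $\sigma$ to $\sigma+\log \Lambda$.
\end{lemma}

\textbf{Proof.}
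By Proposition \ref{apriori}, \eqref{equator}, and \eqref{Wbar.2}, we have $|h| \leq C\lambda \ell^{-1} \log \ell$ for $x \geq T/2$. Proposition \ref{tip.estimate} then gives
\begin{equation}
\label{start}
H \leq C\ell^{-1/2}.
\end{equation}
Hence, the limit exists by Lemma \ref{odes}. By Proposition \ref{approximate}(ii), it does not depend on the truncation. Since $X=T+O(\lambda)$, \eqref{Wbar.2} implies
\[\sigma = \lim_{t \to -\infty} \ell^2 \, \big ( W_x(X,t) - \bar{W}_x(T,t) \big ).\]
Let us regard $W_x(X,t)$ as a function of $\ell$. The rescaling shifts its argument by $\log \Lambda$, and a translation in time shifts it by $O(T^{-1})$. Since its derivative is $(1+o(1)) \, \ell^{-2}$, the assertion follows. \\

From now on, we rescale the solution so that $\sigma=0$.

\begin{proposition}
\label{decay}
We have $|W-\bar{W}| \leq C\lambda \, T^{-a}$ on $[0,X]$.
\end{proposition}

\textbf{Proof.}
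Fix $t_0$ so that the preceding estimates hold for $t \leq t_0$. Given $\eta \in (0,1)$, let
\[\varpi = T^{-a} + \eta \, \ell^{-1/2}, \qquad M_\eta = 1 + \sup_{t \leq t_0} \frac{H}{\varpi}.\]
By \eqref{start}, $M_\eta$ is finite. The constants below do not depend on $\eta$.

We integrate the first inequality in Lemma \ref{odes} starting from $t_0$, and use the fact that $a<1$. We integrate the second one starting from $t=-\infty$, and use the fact that $\sigma=0$. This gives
\[|h_0| \leq CM_\eta \, \varpi \, T\ell^{-2}, \qquad |h_1| \leq CM_\eta \, \varpi \, \ell^{-2} \log \ell.\]
By Proposition \ref{affine}, $|h|/\lambda \leq CM_\eta \, \varpi \, \ell^{-1} \log \ell$ for $x \geq T/2$. The right hand side decreases in $\ell$, and it dominates $\ell \, T^{-a'}$. Hence, Proposition \ref{tip.estimate} extends the bound to all $x$. We conclude that
\[\frac{H}{\varpi} \leq 1 + CM_\eta \, \frac{\log \ell}{\ell}.\]
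We can therefore find a number $\ell_1$, independent of $\eta$, such that $H/\varpi \leq 1+\frac{1}{2} M_\eta$ for $\ell \geq \ell_1$. For $\ell \leq \ell_1$, we have $H/\varpi \leq Ce^{a\ell_1}$. Thus, $M_\eta \leq C$. Sending $\eta \to 0$ completes the proof. \\

\section{Asymptotics of the metric}
\label{proofs}

\textbf{Proof of Theorem \ref{main}.}
The bound for $U_k$ is Proposition \ref{gevrey}. By Lemma \ref{crude} and Proposition \ref{approximate}, we have $|(T\partial_x)^i h| \leq \ell^{C(i)} \, T$ for each $i$. Interpolating with Proposition \ref{decay} on the interval $[0,X]$, we obtain $(T\partial_x)^i h = O(T^{1-a''})$ for every $a''<a$. Since $v-\bar{v} = \int_0^1 h_x(\tau x,t) \, d\tau$, it follows that
\[(T\partial_x)^i (v-\bar{v}) = O(T^{-a''}).\]
Statement (i) now follows from Proposition \ref{approximate}(ii). If we choose $a''$ close to $1$, then $A$ is close to $1$, and statement (ii) follows from Proposition \ref{approximate}(iii). Conversely, (i) and interpolation force $\sigma=0$, so the scaling factor is unique by Lemma \ref{scaling}.

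By the same lemma, every time translate has $\sigma=0$, and hence satisfies (i) and (ii). Suppose that the error in (ii) is $o(T^{-1})$ for two different translates. Then there is a number $\tau>0$ such that $v(x,t-\tau) - v(x,t) = o(T^{-1})$, uniformly for $x \leq T/2$. Adding up $\lfloor T/\tau \rfloor$ of these differences, we obtain
\[v(\lambda(t),t') - v(\lambda(t),t) = o(1)\]
for some $t' = 2t+O(1)$. By \eqref{tip.limit}, the left hand side converges to $\Phi(\frac{1}{2})-\Phi(1)>0$. This contradiction proves (iii). \\

\textbf{Proof of Corollary \ref{lipschitz}.}
Let $\tilde{W} = x \sum_{k \leq \ell} \eps^k v_k$, and let $\delta>0$ be small. By Theorem \ref{main}, $\tilde{W}_x - W_x = O(T^{-1+\delta})$ on $[0,X]$. By Proposition \ref{approximate}(iii) and \eqref{Wbar.2}, $\tilde{W}_x = -(1+o(1))/\ell$ on $[T/2,2T]$. Hence, $\tilde{W}$ has a zero $\tilde{X} = X+O(T^{2\delta})$.

The function $y \mapsto \tilde{W}(\tilde{X}y,t) - W(Xy,t)$ vanishes at $y=0$ and $y=1$. Since $|\tilde{W}_x| + T|\tilde{W}_{xx}| \leq \ell^C$, its derivative is $O(T^{3\delta})$. On the other hand, $W(Xy,t) \geq c\lambda \, y(1-y)$. For $y \geq \frac{1}{2}$, this follows from Proposition \ref{apriori}; it extends to $y \leq \frac{1}{2}$ because $W/x$ is decreasing in $x$. Therefore,
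\[\frac{\tilde{W}(\tilde{X}y,t)}{W(Xy,t)} = 1+O(T^{-1+4\delta}) \qquad (0<y<1).\]
In particular, $\tilde{X}$ is the first positive zero of $\tilde{W}$. The two metrics are $W^{-1} dx \otimes dx + 2mx \, g_{S^{n-1}}$ and $\tilde{W}^{-1} dx \otimes dx + 2mx \, g_{S^{n-1}}$, so the map $x \mapsto \tilde{X}x/X$ has the required property. \\

\textbf{Proof of Corollary \ref{explicit}.}
Proposition \ref{approximate}(iv) now holds with $v$ in place of $\bar{v}$. Thus, for $x \geq \lambda$,
\begin{equation}
\label{second.order}
W = \eps(T-x) + \frac{1}{2} \eps^2 x + \gamma \eps^2 \, \frac{(T-x)^2}{x} + O(xq^3),
\end{equation}
and this formula may be differentiated in $x$. Moreover, $s+\alpha \log s = \ell+\log(1+sx/T)$. If $x/T$ is bounded from below, this gives
\[s = \ell_* + \log(x/T) + O(\ell^{-1} \log \ell).\]

(i) At $x=X$, we obtain $W_x = -\eps+\frac{1}{2}\eps^2+O(\ell^{-3})$. By \eqref{equator},
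\[\frac{dX}{dT} = 1 + \frac{1}{2\ell_*+1} + O \Big ( \frac{\log \ell}{\ell^3} \Big ) = \frac{d}{dT} \Big ( T + \frac{T}{2\ell_*-1} \Big ) + O \Big ( \frac{\log \ell}{\ell^3} \Big ).\]
Integration gives (i).

(ii) Suppose that $x/T$ is bounded from below. We substitute $T = X-\frac{1}{2}\eps X+O(T\ell^{-2})$ into \eqref{second.order}. This gives
\[W = (X-x) \, \Big ( \eps - \frac{1}{2} \eps^2 + \gamma\eps^2 \, \frac{X-x}{x} + O(\ell^{-3}) \Big ).\]
Here, we have used that the remainder vanishes at $x=X$ and has derivative $O(\ell^{-3})$. In terms of $y = \sqrt{1-x/X}$, we obtain
\[\frac{X-x}{W} = \ell_* + \frac{1}{2} + \log(1-y^2) - \frac{\gamma y^2}{1-y^2} + O \Big ( \frac{\log \ell}{\ell} \Big ).\]
Since $|z| = \int_x^X W^{-1/2}$, the quantity $|z|/(2\sqrt{X-x})$ is the mean value of $\sqrt{(X-x)/W}$ over $[0,y]$. Computing this mean value and using $2-\gamma = \frac{n-1}{2}$, we find
\[\frac{z^2}{4(X-x)} = \ell_* + \Xi(y) + O \Big ( \frac{\log \ell}{\ell} \Big ).\]
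In particular, $y = \omega+O(\ell^{-1} \log \ell)$. Since $F(0,t)^2-F(z,t)^2 = 2m(X-x)$, this proves (ii).

(iii) We have $R_{\text{\rm tip}} = -\frac{n(n-1)}{4} \, v_x(0,t) = v_x(0,t)/\Phi'(0)$. At $\rho=0$, we have $\mu=\nu$, and $v_k(0)=0$ for $k \geq 1$. Hence, $\partial_x (\eps^k v_k) = T^{-1} s_0^{1-k} \, v_k'(0)$ at $x=0$. The formulas for $R_{\text{\rm tip}}$ now follow from Theorem \ref{main} and the expansion $s_0 = \ell-\alpha\log \ell+O(\ell^{-1} \log \ell)$.

It remains to compute $d(t) = \int_0^X W^{-1/2} \, dx$. By \eqref{tip.limit}, the interval $[0,\lambda]$ contributes $O(\sqrt{\lambda})$. For $\lambda \leq x \leq X/2$, the function $W$ is comparable to $\lambda$ by \eqref{tip.limit} and \eqref{second.order}. In this range, $s = \ell_*+O(1+|\log(x/T)|)$ and $p = \lambda/x + O(\ell^{-1}+\lambda^2/x^2)$. Thus, \eqref{second.order} gives
\[W^{-1/2} = \sqrt{\frac{\ell_*}{X-x}} \, \Big ( 1 - \frac{\gamma\lambda}{2x} + O \Big ( \frac{1+|\log(x/T)|}{\ell} + \frac{\lambda^2}{x^2} \Big ) \Big ).\]
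By the proof of (ii), this also holds for $X/2 \leq x < X$. Integrating, we obtain
\[d(t) = 2\sqrt{T\ell_*} - \frac{\gamma}{2} \sqrt{\lambda} \, \log \ell + O(\sqrt{\lambda}).\]
Hence, $d(t)^2 = 4T \, (\ell_* - \frac{\gamma}{2} \log \ell + O(1))$. Since $\frac{6-n}{2} - \frac{\gamma}{2} = \frac{7-n}{4}$, the proof is complete.

\appendix

\section{The Bryant soliton and its linearization}
\label{bryant}

We normalize the Bryant soliton so that the scalar curvature at the tip is $1$. We use the following standard facts (see \cite{Bryant}, \cite{ACK}, \cite{BDNS}). The function $\Phi$ is real analytic and positive on $[0,\infty)$, with $\Phi(0) = \frac{2}{m}$ and $\Phi'<0$. The function $w=\rho\Phi$ solves $w'+Q(w)=0$, and it satisfies $w \to 1$ and $w' \to 0$ as $\rho \to \infty$.

\begin{lemma}
\label{bryant.expansion}
If $\delta_0$ is small, then $\Phi$ extends holomorphically to the $2\delta_0$-neighborhood of $[0,\infty)$. In this neighborhood, $\Phi$ and $\Phi'$ have no zeros, and $\Phi$ has a complete asymptotic expansion $q+\sum_{j \geq 2} [\Phi]_j \, q^j$.
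\end{lemma}

\textbf{Proof.}
The equation $w'+Q(w)=0$ has a formal solution $1+\sum_{j \geq 1} a_j \rho^{-j}$, because $Q$ lowers the degree by two. Let $\bar{w}$ be its truncation after the term $\rho^{-N}$. On the real axis, $f = w-\bar{w}$ tends to zero and satisfies
\[f'' + (1+o(1)) \, f' = O(\rho^{-2} |f| + \rho^{-N-2}).\]
If $f = O(\rho^{-i})$ for some $0 \leq i \leq N$, then $f' = O(\rho^{-i-2})$, and hence $f = O(\rho^{-i-1})$. Consequently, $f$ and $f'$ are $O(\rho^{-N-1})$.

For $\rho$ large, $(w,w')$ is close to $(1,0)$, where the differential equation is uniformly regular. Hence $w$ extends to disks of a fixed radius, and the estimate for $f$ persists there by Gronwall's inequality. On a smaller strip, the Cauchy estimates give $\Phi' = -(1+o(1)) \, q^2$. On the remaining compact part of the axis, the assertions follow from analyticity. \\

Let $\Psi = -\rho\Phi'$. This function has a simple zero at $\rho=0$ and no other zeros, and $\rho\Psi \to 1$ at infinity. The stationary equation is invariant under dilations in $\rho$, so $\mathcal{L}_0 \Psi = 0$. It follows that
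\begin{equation}
\label{reduction}
\mathcal{L}_0(\Psi\phi) = \rho\Psi \, (w\phi''+\beta\phi'), \qquad \beta := 1+\Psi+2\Phi \, \frac{\vartheta\Psi}{\Psi}.
\end{equation}
Note that $\beta(0) = 1+\frac{4}{m}$, and that $\beta \to 1$ at infinity.

\begin{lemma}
\label{first.order}
Let $f$ be holomorphic on $\Omega$ with $f = O(|q|^\tau)$, where $\tau>0$. Then the equation $wy'+\beta y = f$ has exactly one holomorphic solution on $\Omega$. It satisfies $|y|+|y'| = O(|q|^\tau)$.
\end{lemma}

\textbf{Proof.}
The integrating factor has the form $\rho^{(m+4)/2} I(\rho)$, where $I$ is holomorphic and has no zeros. Hence, the only solution which is bounded near $0$ is
\[y(\rho) = I(\rho)^{-1} \int_0^1 \xi^{\frac{m+2}{2}} \, \Big ( \frac{If}{\Phi} \Big )(\xi\rho) \, d\xi.\]
It is holomorphic on the convex set $\Omega$, and bounded on bounded subsets. Since $w \to 1$ and $\beta \to 1$, integration along horizontal lines gives $y = O(|q|^\tau)$. The bound for $y'$ follows from the equation. \\

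\textbf{Proof of Proposition \ref{isomorphism}.}
We have $\mathcal{L}_\zeta = q^\zeta \, \mathcal{L}_0 \, q^{-\zeta}$. By \eqref{reduction}, $\mathcal{L}_\zeta h$ vanishes to second order at $\rho=0$ whenever $h(0)=0$. Moreover, $\Phi D^2 h = (\Phi/q) \, (Dh)'$. Thus, $\tilde{\mathcal{L}}_\zeta: \mathcal{X}_J \to \mathcal{Y}_J$ is bounded.

On power series in $q$, the operator $\tilde{\mathcal{L}}_\zeta$ is triangular. Its diagonal entries are $1-j+\zeta$ for $j \neq 1$, and $1$ for $j=1$. None of them vanishes for $|\zeta|<1$. This proves the second statement. It also shows that the equation $\tilde{\mathcal{L}}_\zeta h = f$ determines $[h]_0,\ldots,[h]_{J-1}$. We subtract from $h$ a polynomial in $q$ which has these coefficients and vanishes at $q=1$. It then remains to show that, for $f \in \mathcal{Y}_J$ with $f=O(q^J)$, the equation $\mathcal{L}_\zeta h = f$ has exactly one solution $h \in \mathcal{X}_J$ with $h=O(q^J)$.

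We write $h = q^\zeta \Psi \phi$ and $\tau = J-\operatorname{Re} \zeta > 1$. By \eqref{reduction}, the equation becomes
\[w\phi''+\beta\phi' = \frac{q^{-\zeta} f}{\rho\Psi}.\]
The right hand side is holomorphic and $O(|q|^\tau)$. By Lemma \ref{first.order}, $\phi'$ is uniquely determined, and $\phi'$ and $\phi''$ are $O(|q|^\tau)$. The condition $h=O(q^J)$ forces $\phi = -\int_\rho^\infty \phi' = O(|q|^{\tau-1})$. With this choice, $h$, $Dh$, and $(Dh)'$ are all $O(q^J)$. Thus, $\tilde{\mathcal{L}}_\zeta$ is bijective, and its inverse is bounded by the open mapping theorem. \\

\begin{lemma}
\label{supersolution}
There is a function $\psi$ on $[0,\infty)$ such that $\psi/\rho^2$ and $-\mathcal{L}_0(\psi/\rho)/\psi$ are smooth and positive on $[0,\infty)$. As $\rho \to \infty$, $\psi$ has a positive limit, $\psi' = -(1+o(1)) \, \rho^{-3/2}$, and $\psi'' = o(\rho^{-3/2})$.
\end{lemma}

\textbf{Proof.}
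Let $y$ be the solution of $wy'+\beta y = -q^{3/2}$ given by Lemma \ref{first.order}. Since $w \to 1$ and $\beta \to 1$, we have $y = -(1+o(1)) \, \rho^{-3/2}$, and hence $y' = o(\rho^{-3/2})$. In particular, $y$ has a bounded primitive $\phi \geq 1$. We put $\psi = \rho\Psi\phi$. By \eqref{reduction}, $-\mathcal{L}_0(\psi/\rho)/\psi = q^{3/2}/\phi$. The remaining statements hold because $\rho\Psi \to 1$ and its first two derivatives are $O(\rho^{-2})$.

\end{document}
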